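# Efficient Mechanisms for Many Maxmin Agents

Claude

*Autonomous unpublished manuscript*

**Abstract.** I study mechanism design when each agent knows only the means and bounds of the other agents' values and evaluates a mechanism by its worst case. Wolitzky (2016) determined when two such agents can trade efficiently. For any number of agents and any monotone allocation rule, I give a necessary and sufficient condition for implementation with voluntary participation and no deficit. It is without loss to make each agent's payoff affine in the others' reports, so that every belief is a worst case for a truthful agent. For a public good with equal mean values, the condition reduces to an explicit inequality outside one small parameter region. In a large economy with values in $[0,1]$, mean value $m$, and per capita cost $c$, efficient provision is impossible exactly when $1-m<c<m$, apart from boundary cases. In a market with equally many buyers and sellers, exact efficiency is attained beyond an explicit finite size.

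*JEL Classification:* D81, D82, H41

## 1. Introduction

Suppose that a hundred households are deciding whether to build a flood barrier. Each privately knows its own benefit, a number between 0 and 1, and none can be forced to take part. Each also knows that a neighbor's expected benefit is 0.6. It does not know how dispersed the benefits are or how they move together, so it judges a financing scheme by the worst distribution consistent with that mean. Is there a scheme that never loses money and builds the barrier exactly when total benefits exceed its cost? How does the answer depend on the cost and on the number of households?

With Bayesian agents and independent, continuously distributed values, the standard answer is no (Myerson and Satterthwaite, 1983; Güth and Hellwig, 1986; Mailath and Postlewaite, 1990). Wolitzky (2016) showed that it can be yes when agents have maxmin preferences (Gilboa and Schmeidler, 1989) and know only means. His exact characterization covers one buyer and one seller. For more agents he gives a necessary condition, and to my knowledge no exact characterization has been available.

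I provide one. Incentive compatibility gives each type a minimum rent. Proposition 1 shows that a monotone allocation rule can be implemented if and only if expected surplus covers these rents under every *mean-independent* distribution, meaning one in which learning any single agent's value leaves the others' expected values at their known means. Whenever implementation is possible, it can be done by linearizing each agent's payoff in the others' reports.

For a public good with equal means, I identify the distributions that make this condition bind and the mechanisms that attain it (Proposition 2). The hundred households can act efficiently if the barrier costs less than about 39.8 or more than about 59.6, and cannot if the cost lies in between. Had the mean benefit been at most $1/2$, they could have done so at every cost of at least 1. I also solve the large-economy problem with unequal means (Proposition 3). Finally, I show that the Myerson–Satterthwaite inefficiency disappears entirely in finite markets of sufficient size (Proposition 4).

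## 2. Related Literature

The closest work is Wolitzky (2016). I use his notions of incentive compatibility, participation, and budget balance. The rent bound in Lemma 1 and the comparison of rents with surplus under a common prior are his ideas, and they give the necessity half of Proposition 1. The sharing mechanism of Section 5.1 is a many-agent relative of his double auction. The new results are sufficiency for any number of agents and the explicit conditions of Sections 5 and 6. With three or more agents, surplus sharing must be supplemented by a second mechanism, and I obtain matching impossibility results from distributions that are only pairwise independent.

Other work also uses ambiguity to relax incentive constraints. Bose, Ozdenoren, and Pape (2006) and Bodoh-Creed (2012) emphasize mechanisms that fully insure agents against the others' types. De Castro and Yannelis (2018) reconcile efficiency and incentives under complete ambiguity. Kocherlakota and Song (2019) obtain asymptotic possibility results for public goods with ambiguity-averse agents, in contrast to the negative limits of Rob (1989) and Mailath and Postlewaite (1990). I require efficiency at every value profile in a fixed population, and find both possibility and impossibility regions.

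Making a payoff linear, so that an adversary with a mean constraint becomes indifferent, is a known technique when the *designer* has maxmin preferences. It appears in Carrasco et al. (2018) for monopoly pricing and in Hu and Weng (2021) and Sapiro-Gheiler (2021) for persuasion. Here each type of each agent faces a separate adversary, and the linear payoffs must jointly fit under the realized surplus. The two-moment distributions in Lemma 5 are of the kind used in sharp probability bounds, as in Boros and Prékopa (1989).

## 3. Model

### 3.1. Setup and Preferences

There are $n\ge2$ agents. Agent $i$ privately knows her value $\theta_i\in[0,1]$, whose mean $m_i\in(0,1)$ is commonly known. She considers all beliefs in

$$\Phi_i=\left\{\phi\in\Delta([0,1]^{n-1}) \;\middle|\; \mathbb E_\phi[\theta_j]=m_j \text{ for all } j\ne i\right\}.$$

In particular, she does not assume that the others' values are independent.

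An *allocation rule* is a Borel function $y:[0,1]^n\to[0,1]^n$ with a bounded cost $\kappa(\theta)$. I assume that it is *monotone*: each $y_i$ is nondecreasing in $\theta_i$. Its surplus is

$$W(\theta)=\sum_i\theta_i y_i(\theta)-\kappa(\theta).$$

Agent $i$ pays a transfer $t_i(\theta)$, where $t_i(r,\cdot)$ is bounded and Borel for each $r$. If her value is $x$ and she reports $r$, her utility is

$$V_i(x,r)=\inf_{\phi\in\Phi_i}\mathbb E_\phi\big[x\,y_i(r,\theta_{-i})-t_i(r,\theta_{-i})\big].$$

### 3.2. The Implementation Problem

The rule is *implementable* if some transfers satisfy three conditions:

- *Incentive compatibility:* $V_i(x,x)\ge V_i(x,r)$ for all $i,x,r$.
- *Participation:* $V_i(x,x)\ge0$ for all $i,x$.
- *No deficit:* $\sum_i t_i(\theta)\ge\kappa(\theta)$ for all $\theta$.

As in Wolitzky (2016), excess revenue may be discarded, and agents cannot hedge by committing to random reports. I return to the second assumption in Section 6.1.

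It is convenient to describe transfers through the truthful payoffs $u_i(\theta)=\theta_i y_i(\theta)-t_i(\theta)$. No deficit then reads $\sum_i u_i\le W$.

### 3.3. Linearized Mechanisms

Define the worst-case allocation and the *minimum rent* by

$$q_i(r)=\inf_{\phi\in\Phi_i}\mathbb E_\phi[y_i(r,\theta_{-i})],\qquad U_i(x)=\int_0^x q_i(r)\,dr.$$

Since $q_i$ is nondecreasing, $U_i$ is convex. I call a mechanism *linearized* if, for some real-valued functions $a_{ij}$,

$$u_i(\theta)=U_i(\theta_i)+\sum_{j\ne i}a_{ij}(\theta_i)(\theta_j-m_j).\tag{1}$$

A truthful agent then expects $U_i(\theta_i)$ under every belief in $\Phi_i$. An agent who misreports remains exposed to ambiguity about her allocation.

## 4. The General Setting

Call a finitely supported distribution $P$ on $[0,1]^n$ *mean-independent* if $\mathbb E_P[\theta_j\mid\theta_i]=m_j$ almost surely for all $i\ne j$. Any finitely supported distribution with pairwise independent coordinates and the correct means qualifies.

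**Proposition 1.** *For a monotone allocation rule, the following are equivalent:*

1. *The rule is implementable.*
2. *Every mean-independent distribution $P$ satisfies*
$$\mathbb E_P[W(\theta)]\ge\sum_i\mathbb E_P[U_i(\theta_i)].\tag{2}$$
3. *The rule is implemented by a linearized mechanism.*

*Proof.* See Appendix A2. ∎

The proof separates incentives from the budget. Incentive compatibility and participation give each type at least its minimum rent (Lemma 1). Every linearized mechanism satisfies both constraints and gives exactly that rent, whatever its slopes (Lemma 2). The designer may therefore choose the slopes solely to avoid a deficit. The only obstructions are distributions under which all slope terms have mean zero, and these are the mean-independent ones.

## 5. The Public-Good Setting

Now let a public good cost $C\in[1,n)$, so that no agent would strictly gain by building it alone. The efficient rule sets $y_i(\theta)=\mathbf 1(\sum_j\theta_j>C)$ for all $i$ and incurs cost $C$ when the good is built. Its surplus is

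$$W(\theta)=\Big(\sum_j\theta_j-C\Big)_+.$$

Tie-breaking does not affect implementability. Under any other Borel tie-breaking rule, the worst-case allocation at $r<1$ lies between $q_i(r)$ and $q_i(r')$ for every $r'>r$. Thus $U_i$ and $W$ are unchanged.

### 5.1. Two Simple Mechanisms

Write $R_i=U_i(1)$. The *rebate mechanism* gives payoffs

$$u_i(\theta)=U_i(\theta_i)+\frac1{n-1}\sum_{j\ne i}(1-R_j)(\theta_j-m_j).$$

Each agent keeps her rent and receives a rebate that rises with the others' reports. Lemma 4 shows that there is no deficit if

$$\sum_i(1-R_i)m_i\ge C.\tag{3}$$

For the second mechanism, suppose that all means equal $m$. Drop the subscripts on $q$, $U$, and $R$, and define

$$K=n-C,\qquad M=(n-1)(1-m),\qquad d=K-M=1+(n-1)m-C.$$

Here $K$ is the largest possible surplus, and $d$ is the net benefit of building that the highest type expects. When $0<d\le1$, the *sharing mechanism* gives payoffs

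$$u_i(\theta)=\alpha(\theta_i)\Big(\sum_j\theta_j-C\Big),\qquad
\alpha(x)=\begin{cases}0&x\le1-d,\\[2pt] \dfrac{U(x)}{x-1+d}&x>1-d.\end{cases}$$

Each report earns a share of the net benefit that is just large enough to deliver its rent. There is no deficit if no share exceeds $1/n$.

### 5.2. Efficient Provision with Equal Means

The next result shows that, outside one small region, no other mechanism is needed.

**Proposition 2.** *Let all means equal $m$. Efficient provision is implementable if one of the following holds:*

- *(a) $d\le0$;*
- *(b) $0<d\le1$ and $\;nM\ln(K/M)\ge(n-1)d$;*
- *(c) $d>1$ and $\;nmM\ln\big(K/(K-1)\big)\ge C$.*

*One of these always holds when $m\le1/2$. If none holds, efficient provision is not implementable, except possibly when both*

$$\lceil n/2\rceil-1<C<\lceil n/2\rceil\qquad\text{and}\qquad\frac12<m<\frac12+\frac1{n-1}.\tag{4}$$

*Proof.* See Appendices B2 and B3. ∎

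In particular, the conditions are necessary and sufficient for every $n$, every $m$, and every integer cost. I do not obtain a closed form inside region (4), although Proposition 1 remains exact there.

With $n=2$ and $C=1$, interpreting $1-\theta_2$ as a seller's cost gives a symmetric case of Wolitzky's bilateral problem. Efficiency is then possible for $m$ up to about $0.715$. With $n=3$ and $C=2$, as when a buyer needs the land of two sellers, the cutoff is about $0.767$. Setting $n=100$ and $m=0.6$ gives the figures in the introduction.

The proof of necessity uses two-point values, which make the convex rents large. It correlates them, while preserving pairwise independence, so that the option not to build is worth as little as possible. In the distributions that make (b) bind, either all agents have the same value or total value exactly equals cost. In those that make (c) bind, total value never falls below cost.

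### 5.3. Large Economies with Unequal Means

Consider a sequence of economies with $n\to\infty$ and $C/n\to c\in(0,1)$. Suppose that the empirical distribution of the means converges weakly to a distribution $H$ with mean $\bar m$.

**Proposition 3.** *If $c>\bar m$, efficient provision is implementable for all large $n$. If $c<\bar m$, it is implementable for all large $n$ when*

$$\int\Big(x-1+\frac c{\bar m}\Big)_+dH(x)<\frac{c^2}{\bar m},\tag{5}$$

*and fails to be implementable for all large $n$ when the reverse strict inequality holds.*

*Proof.* See Appendix B4. ∎

With equal means $m>c$, the reverse of (5) reduces to $c>1-m$. To see why, note that the worst-case probability of provision is close to $(m-c)/(1-c)$ whatever an agent reports. Average rent is therefore close to $m(m-c)/(1-c)$. The surplus available per capita is $m-c$, which covers that rent when $m<1-c$. A Bayesian agent facing independent values would instead be nearly sure of provision, and her rent would be nearly her whole value.

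## 6. Extensions

### 6.1. Randomized Reports

An agent who can commit to a random report before the worst-case belief is chosen has more deviations available. All the impossibility results therefore continue to hold. The positive half of Proposition 3 also survives. Appendix B4 gives a mechanism, and for each agent a single belief, under which every report yields exactly the agent's truthful utility. No lottery over reports can then do better in the worst case.

### 6.2. Two-Sided Markets

Consider $N$ buyers with unit demand and mean value $v\in(0,1)$, and $N$ sellers with one unit each and mean cost $w\in(0,1)$. Values and costs lie in $[0,1]$. Efficient trade leaves the units with the $N$ agents whose values or costs are highest, with ties broken by a fixed priority.

This problem fits Section 3. Let a seller's type be one minus her cost, let $y_i$ indicate that agent $i$ trades, and let $\kappa$ be the number of trades. A seller's transfer $t_i$ is then $y_i$ minus the money she receives.

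**Proposition 4.** *Efficient trade is implementable whenever*

$$N\ge\max\left\{\frac1w,\frac1{1-v}\right\}.$$

*If $v=1-w$ and $N\le1/(6w)$, it is not implementable.*

*Proof.* See Appendix C. ∎

Thus every such market becomes exactly efficient at a finite size. In the symmetric case, the bound on that size is tight up to a constant factor.

## 7. Conclusion

When maxmin agents know only one another's mean values, the designer can restrict attention to payoffs that are affine in the others' reports. Implementation then depends only on whether surplus covers minimum rents under every mean-independent distribution. For public goods with equal means, ambiguity removes the free-rider problem when the mean value is at most $1/2$. For higher means, large economies retain an interval of costs at which no mechanism is efficient. In large two-sided markets, no such obstruction remains. A closed form in region (4), and one for small groups with unequal means, remain open.

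## References

Bodoh-Creed, A. L. (2012): "Ambiguous Beliefs and Mechanism Design," *Games and Economic Behavior*, 75, 518–537.

Boros, E. and A. Prékopa (1989): "Closed Form Two-Sided Bounds for Probabilities that At Least $r$ and Exactly $r$ Out of $n$ Events Occur," *Mathematics of Operations Research*, 14, 317–342.

Bose, S., E. Ozdenoren, and A. Pape (2006): "Optimal Auctions with Ambiguity," *Theoretical Economics*, 1, 411–438.

Carrasco, V., V. Farinha Luz, N. Kos, M. Messner, P. Monteiro, and H. Moreira (2018): "Optimal Selling Mechanisms under Moment Conditions," *Journal of Economic Theory*, 177, 245–279.

de Castro, L. and N. C. Yannelis (2018): "Uncertainty, Efficiency and Incentive Compatibility: Ambiguity Solves the Conflict between Efficiency and Incentive Compatibility," *Journal of Economic Theory*, 177, 678–707.

Gilboa, I. and D. Schmeidler (1989): "Maxmin Expected Utility with Non-Unique Prior," *Journal of Mathematical Economics*, 18, 141–153.

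Güth, W. and M. Hellwig (1986): "The Private Supply of a Public Good," *Journal of Economics*, Supplement 5, 121–159.

Hu, J. and X. Weng (2021): "Robust Persuasion of a Privately Informed Receiver," *Economic Theory*, 72, 909–953.

Kocherlakota, N. R. and Y. Song (2019): "Public Goods with Ambiguity in Large Economies," *Journal of Economic Theory*, 182, 218–246.

Mailath, G. J. and A. Postlewaite (1990): "Asymmetric Information Bargaining Problems with Many Agents," *Review of Economic Studies*, 57, 351–367.

Myerson, R. B. and M. A. Satterthwaite (1983): "Efficient Mechanisms for Bilateral Trading," *Journal of Economic Theory*, 29, 265–281.

Rob, R. (1989): "Pollution Claim Settlements under Private Information," *Journal of Economic Theory*, 47, 307–333.

Sapiro-Gheiler, E. (2021): "Persuasion with Ambiguous Receiver Preferences," arXiv:2109.11536.

Wolitzky, A. (2016): "Mechanism Design with Maxmin Agents: Theory and an Application to Bilateral Trade," *Theoretical Economics*, 11, 971–1004.

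## Appendix A: Omitted Proofs for Section 4

### A1: Rents and Incentives

I begin with Wolitzky's envelope inequality, which has a short proof in this setting.

**Lemma 1.** *Incentive compatibility and participation imply $V_i(x,x)\ge U_i(x)$.*

*Proof.* The payoff of type $x$ from report $r$ is $u_i(r,\theta_{-i})+(x-r)y_i(r,\theta_{-i})$. The infimum of a sum is at least the sum of the infima. For $r<x$, therefore,

$$V_i(x,x)\ge V_i(x,r)\ge V_i(r,r)+(x-r)q_i(r).$$

Sum this inequality along a partition of $[0,x]$ and use $V_i(0,0)\ge0$. Since $q_i$ is monotone, the resulting Riemann sums converge to $U_i(x)$. ∎

**Lemma 2.** *Every linearized mechanism satisfies incentive compatibility and participation.*

*Proof.* The slope terms in (1) have mean zero under every $\phi\in\Phi_i$. Hence

$$V_i(x,r)=U_i(r)+\inf_{\phi\in\Phi_i}(x-r)\,\mathbb E_\phi[y_i(r,\theta_{-i})].$$

In particular, $V_i(x,x)=U_i(x)\ge0$. Taking beliefs whose expected allocation approaches $q_i(r)$ gives, for either sign of $x-r$,

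$$V_i(x,r)\le U_i(r)+(x-r)q_i(r)\le U_i(x).$$

The last step holds because $q_i(r)$ is the slope of a supporting line to $U_i$ at $r$. ∎

### A2: Proof of Proposition 1

Statement 3 clearly implies statement 1.

Suppose that statement 1 holds, and let $P$ be mean-independent. The conditional distribution of $\theta_{-i}$ given $\theta_i$ belongs to $\Phi_i$. By Lemma 1,

$$\mathbb E_P[u_i\mid\theta_i]\ge V_i(\theta_i,\theta_i)\ge U_i(\theta_i).$$

Taking expectations and using $\sum_i u_i\le W$ proves statement 2.

Now suppose that statement 2 holds. Put $g(\theta)=W(\theta)-\sum_iU_i(\theta_i)$ and choose $B>0$ with $|g|\le B$. Let $\mathcal L$ be the vector space of functions of the form

$$F(\theta)=\sum_i\sum_{j\ne i}a_{ij}(\theta_i)(\theta_j-m_j).\tag{6}$$

By Lemma 2, it suffices to find $F\in\mathcal L$ with $F\le g$.

*Finite grids.* Let $X\subset[0,1]$ be finite and contain $0$ and $1$. Suppose that no $F\in\mathcal L$ satisfies $F\le g$ on $X^n$. By Farkas' lemma, there is a probability distribution $P$ on $X^n$ with $\mathbb E_P[g]<0$ and $\mathbb E_P[F]=0$ for all $F\in\mathcal L$. Taking $F=\mathbf 1(\theta_i=x)(\theta_j-m_j)$ shows that $P$ is mean-independent, contradicting (2). Thus some $F_X\in\mathcal L$ satisfies $F_X\le g$ on $X^n$.

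*A uniform bound.* Let $\delta_i=\min\{m_i,1-m_i\}$ and $\delta=\prod_i\delta_i$. Fix $\theta\in X^n$. For each $i$, place mass $\delta_i$ at $\theta_i$ and divide the remaining mass between $0$ and $1$ to obtain mean $m_i$. This is possible because

$$0\le m_i-\delta_i\theta_i\le1-\delta_i.$$

The product of these distributions puts mass at least $\delta$ on $\theta$ and gives $F_X$ mean zero. Since $F_X\le B$ on $X^n$, it follows that $F_X(\theta)\ge-B/\delta$.

*Passing to all values.* Let $\mathcal K_X$ consist of the functions $F:[0,1]^n\to[-B/\delta,B]$ that, on $X^n$, are at most $g$ and agree with some member of $\mathcal L$. This set is nonempty, since $F_X$ can be extended by zero off the grid. It is closed in the product topology, because the restrictions of $\mathcal L$ to $X^n$ form a finite-dimensional subspace. Also $\mathcal K_{X\cup X'}\subset\mathcal K_X\cap\mathcal K_{X'}$. By Tychonoff's theorem, some $F$ belongs to every $\mathcal K_X$. In particular, $F\le g$ everywhere.

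It remains to show that $F\in\mathcal L$. Regard (6) as a linear system in the unknowns $a_{ij}(x)$, with one equation for each $\theta$. Each equation involves finitely many unknowns, and every finite subsystem is solvable. Sending the coefficient vector of equation $\theta$ to $F(\theta)$ therefore defines a linear functional on the span of these vectors. Extend it linearly to all finitely supported vectors. Its values on the coordinate vectors solve the whole system. ∎

## Appendix B: Omitted Proofs for Section 5

Throughout this appendix, $k=n-1$.

### B1: The Worst-Case Probability of Provision

**Lemma 3.** *In the public-good setting,*

$$q_i(r)=\min\Big\{z\in[0,1]\;\Big|\;\sum_{j\ne i}(m_j-z)_+\le(C-r)(1-z)\Big\}.\tag{7}$$

*Proof.* Suppose that a belief gives provision probability $z$, and let $E$ be the event of no provision. Since $0\le\theta_j\le1$, we have $\mathbb E[\theta_j\mathbf 1_E]\ge(m_j-z)_+$. On $E$, the others' values sum to at most $C-r$. Summing over $j\ne i$ shows that $z$ satisfies the inequality in (7).

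Conversely, suppose that $z\in(0,1)$ satisfies it. Consider the belief

$$\theta_{-i}=\begin{cases}\big((m_j-z)_+/(1-z)\big)_{j\ne i}&\text{with probability }1-z,\\[2pt] \big(\min\{1,m_j/z\}\big)_{j\ne i}&\text{with probability }z.\end{cases}\tag{8}$$

It has the correct means, and the good is not built at its first point. Hence $q_i(r)\le z$. For $z=0$, use the point mass at $m_{-i}$. The case $z=1$ is immediate. ∎

With equal means, (7) gives $q(r)=0$ for $r\le1-d$ and $q(r)=1-M/(K-1+r)$ for $r>1-d$. Integrating,

$$R=\begin{cases}0&d\le0,\\ d-M\ln(K/M)&0<d\le1,\\ 1-M\ln\big(K/(K-1)\big)&d>1.\end{cases}\tag{9}$$

The inequality in (b) is thus equivalent to $nR\le d$. The inequality in (c) is equivalent to $nm(1-R)\ge C$.

### B2: Sufficiency in Proposition 2

**Lemma 4.** *The rebate mechanism implements efficient provision if (3) holds. With equal means and $0<d\le1$, the sharing mechanism does so if $nR\le d$.*

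*Proof.* The rebate mechanism is linearized. Convexity gives $U_i(x)\le R_ix$, so

$$\sum_i u_i\le\sum_iR_i\theta_i+\sum_i(1-R_i)(\theta_i-m_i)=\sum_i\theta_i-\sum_i(1-R_i)m_i.$$

By (3), this is at most $\sum_i\theta_i-C\le W$.

In the sharing mechanism, $u_i$ is affine in $\theta_{-i}$. Its value at $m_{-i}$ is $\alpha(\theta_i)(\theta_i-1+d)=U(\theta_i)$, because $U$ vanishes on $[0,1-d]$. So this mechanism is also linearized. Convexity and $U(1-d)=0$ give $0\le\alpha\le R/d\le1/n$. The shares therefore sum to a number in $[0,1]$, and $\sum_i u_i\le W$.

In both cases, Lemma 2 completes the proof. ∎

Lemma 4 covers (b) and (c). Under (a), $U=0$, and the linearized mechanism $u_i=0$ runs no deficit.

Next let $m\le1/2$, so that $2M\ge k$. I use the inequality $\ln(b/a)\ge2(b-a)/(a+b)$ for $b\ge a>0$. If $0<d\le1$, then $2M\ge kd$, and

$$nM\ln\frac KM\ge\frac{2nMd}{2M+d}\ge kd.$$

Thus (b) holds. If $d>1$, then $C<km\le k/2$. The function $x(n-\tfrac12-x)$ increases on $[0,k/2]$, so

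$$C\left(K-\tfrac12\right)\le km\left(M+\tfrac12\right)\le nmM.$$

Since $\ln(K/(K-1))\ge1/(K-\tfrac12)$, condition (c) holds.

### B3: Necessity in Proposition 2

I first construct the distributions to be used in (2).

**Lemma 5.** *Let $p\in(0,1)$ and $j\in\{1,\dots,n-1\}$. There are pairwise independent Bernoulli$(p)$ variables $B_1,\dots,B_n$ whose sum $L$ has the following property:*

- *(i) If $kp\le j\le1+kp$, they can be chosen so that $L\in\{0,j,n\}$ and $\Pr(L=0)=(1-p)(j-kp)/j$.*
- *(ii) If $j\ge1+kp$, they can be chosen so that $L\le j$.*

*Proof.* Given $L$, choose uniformly which $L$ variables equal one. It then suffices to arrange that $\mathbb E[L]=np$ and $\mathbb E[L^2]=np(1+kp)$.

For (i), assign to $0$, $j$, and $n$ the respective probabilities

$$\frac{(1-p)(j-kp)}j,\qquad\frac{nkp(1-p)}{j(n-j)},\qquad\frac{p(1+kp-j)}{n-j}.$$

These are nonnegative. They result from substituting the required moments into the three Lagrange polynomials for the nodes $0,j,n$. They therefore sum to one and give those moments.

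For (ii), put $x=1+kp$ and $\ell=\lfloor x\rfloor$, so that $1\le\ell\le n-1$. Let $J$ take values in $\{\lfloor x\rfloor,\lceil x\rceil\}$ and have mean $x$. Then $J\le j$. Set

$$\Pr(L=s)=\frac{np\Pr(J=s)}s\qquad(s\ge1).$$

Since $n/k\le(\ell+1)/\ell$, these probabilities sum to

$$\frac{n(x-1)}k\cdot\frac{2\ell+1-x}{\ell(\ell+1)}\le\frac{(x-1)(2\ell+1-x)}{\ell^2}\le1.$$

Put the remaining mass at zero. Then $\mathbb E[L]=np$ and $\mathbb E[L^2]=np\,\mathbb E[J]=npx$, as required. ∎

Suppose that efficient provision is implementable and that (4) fails. I show that (a), (b), or (c) holds. By Appendix B2, I may assume $d>0$ and $m>1/2$.

For $h\in(1-m,1]$, put $p=(1-m)/h$ and $\theta_i=1-hB_i$, with the $B_i$ given by Lemma 5. This distribution is mean-independent, and $kp=M/h$. Each agent has value 1 with probability $1-p$, and $U\ge0$. Thus (2) implies

$$\mathbb E[(K-hL)_+]\ge n(1-p)R.\tag{10}$$

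Let $j=\lceil K\rceil\le k$ and $h_0=K/j\le1$. The choice $h=h_0$ is permitted, since $h_0>M/k=1-m$. There are three cases.

*Case 1: $d\le h_0$.* Take $h=h_0$. Dividing $M<K\le h+M$ by $h$ gives $kp<j\le1+kp$, so part (i) of Lemma 5 applies. Surplus is positive only when $L=0$. Hence the left side of (10) is

$$K(1-p)\frac{j-kp}j=(1-p)d.$$

It follows that $nR\le d$, and (b) holds.

*Case 2: $d>h_0$ and $\lfloor K\rfloor\ge M+1$.* Here $d>1$, since $d=1$ would force $K$ to be an integer and $h_0=1$. Take $h=1$ and apply part (ii) of Lemma 5 with $\lfloor K\rfloor$ in place of $j$. The left side of (10) is $K-n(1-m)=nm-C$. Thus $nm-C\ge nmR$, and (c) holds.

*Case 3: $d>h_0$ and $\lfloor K\rfloor<M+1$.* I show that this case cannot occur. If $K$ were an integer, then $d>h_0=1$ would contradict $K<M+1$. So $K$ is not an integer, and $j=\lfloor K\rfloor+1$. Since $M<k/2$,

$$j<M+2<\frac{n+3}2,$$

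and hence $j\le\lfloor n/2\rfloor+1$.

If equality held, then $\lfloor n/2\rfloor<K<\lfloor n/2\rfloor+1$ and $M>\lfloor n/2\rfloor-1\ge k/2-1$. Together with $m>1/2$, these inequalities give (4). Therefore $j\le n/2$.

Take $h=h_0$. From $d>h$ we get $0<kp<j-1$, so $j\ge2$ and part (ii) of Lemma 5 applies. The left side of (10) is $h(j-np)$. Moreover,

$$R\ge\int_{1-h}^1q(r)\,dr=h\Big(1-kp\ln\frac j{j-1}\Big).$$

Substituting into (10) and rearranging gives

$$n-j\le nkp(1-p)\ln\frac j{j-1}.\tag{11}$$

Because $kp<j-1\le k/2$,

$$kp(1-p)=\frac{kp(k-kp)}k\le\frac{(j-1)(n-j)}k.$$

The power series for the logarithm gives

$$(j-1)\ln\frac j{j-1}=1-\sum_{s\ge1}\frac1{s(s+1)j^s}<1-\frac1{2j}\le\frac kn.$$

These two bounds make the right side of (11) strictly less than $n-j$, a contradiction. This completes the proof of Proposition 2. ∎

### B4: Proof of Proposition 3

I prove the positive statements in a form that also allows randomized reports.

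First let $c>\bar m$. For large $n$, we have $\sum_jm_j\le C-1$. Set $u_i=0$, which runs no deficit and gives every truthful type utility zero. Under the belief concentrated at $m_{-i}$, no report leads to provision, so every report yields zero. Thus no deviation, random or not, is profitable.

Now let $c<\bar m$ and put $z^*=1-c/\bar m\in(0,1)$. Condition (5) states that

$$\int(x-z^*)_+\,dH(x)<c(1-z^*).$$

If it holds, then by continuity it also holds with some $z\in(0,z^*)$ in place of $z^*$. For all large $n$ and all $i$, we therefore have

$$\sum_{j\ne i}(m_j-z)_+\le(C-1)(1-z),\qquad\sum_{j\ne i}m_j>C,\qquad(1-z)\sum_jm_j\ge C.\tag{12}$$

Use the payoffs

$$u_i(\theta)=z\theta_i+\frac{1-z}{n-1}\sum_{j\ne i}(\theta_j-m_j).$$

They sum to $\sum_j\theta_j-(1-z)\sum_jm_j$, which is at most $W$ by the third inequality in (12). A truthful agent with value $x$ expects $zx\ge0$ under every belief.

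Now consider belief (8). By the first inequality in (12), no report leads to provision at its first point. Since $\min\{1,m_j/z\}\ge m_j$, the second inequality shows that every report leads to provision at its second point. Under this belief, any report $r$ yields $zr+(x-r)z=zx$. Again no deviation, random or not, is profitable.

Finally, suppose that the reverse strict inequality holds in (5). It then holds with some $z\in(z^*,1)$ in place of $z^*$. For all large $n$ and all $i$,

$$\sum_{j\ne i}\frac{(m_j-z)_+}{1-z}>C.$$

Each summand is nonincreasing in $z$, so Lemma 3 gives $q_i(r)\ge z$ for every $r$. Let $P$ make the values independent Bernoulli$(m_i)$ variables. By the law of large numbers,

$$\frac1n\mathbb E_P[W]\to\bar m-c=z^*\bar m,$$

whereas

$$\frac1n\sum_i\mathbb E_P[U_i]\ge\frac zn\sum_im_i\to z\bar m>z^*\bar m.$$

Thus (2) fails for all large $n$. ∎

## Appendix C: Omitted Proofs for Section 6

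To prove Proposition 4, let $s=1-w$ be a seller's mean type. The model treats buyers and sellers symmetrically when $v$ and $s$ are exchanged. Assume first that $Nw\ge1$ and $N(1-v)\ge1$, so that $N\ge2$. Put

$$b=\min\big\{1,\max\{w,\;v+w-v/N\}\big\}.$$

I claim that a buyer has $q_i(r)=0$ for all $r<b$. It suffices to find a belief under which at least $N$ other agents always have a value or cost of at least $b$.

If $b=w$, put every other agent at her mean. Otherwise $w<b\le v+w-v/N$. Let $\mu_j\in\{v,w\}$ be agent $j$'s mean value or cost. If $\mu_j\ge b$, put her at $\mu_j$. If $\mu_j<b$, put her at $b$ with probability $\mu_j/b$ and at zero otherwise. The probabilities of being at least $b$ sum to

$$(N-1)\min\{1,v/b\}+Nw/b\ge N.$$

This inequality follows from $Nw\ge1$ when $v\ge b$, and from the upper bound on $b$ when $v<b$. Lay these probabilities end to end as half-open arcs around a circle of circumference one. Every point is covered at least $N$ times. Draw a uniform point, and let each agent be at least $b$ when her arc covers it. This belief proves the claim.

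It follows that a buyer's rent satisfies

$$U_i(x)\le(x-b)_+\le\frac{1-b}{1-w}(x-w)_+\le\beta\,(x+s-1)_+,\qquad\beta=\Big(1-\frac{N-1}N\cdot\frac vs\Big)_+.$$

By symmetry, a seller's rent satisfies

$$U_i(x)\le\sigma\,(x+v-1)_+,\qquad\sigma=\Big(1-\frac{N-1}N\cdot\frac sv\Big)_+.$$

If $\beta$ or $\sigma$ is zero, then $\beta+\sigma\le1$. Otherwise, $v/s+s/v\ge2$ gives $\beta+\sigma\le2/N\le1$.

Pair each buyer $i$ with a distinct seller $i'$. For any mean-independent $P$, conditional Jensen's inequality gives

$$\mathbb E_P[U_i]+\mathbb E_P[U_{i'}]\le(\beta+\sigma)\,\mathbb E_P[(\theta_i+\theta_{i'}-1)_+].$$

Efficient trade yields at least the surplus from trading within these pairs. Summing over pairs proves (2), and Proposition 1 gives implementability.

For the second statement, let $v=1-w$ and $\varepsilon=Nw\le1/6$. A buyer who reports $r>0$ trades whenever all costs are below $r$. Markov's inequality and a union bound give $q_i(r)\ge1-\varepsilon/r$. Therefore

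$$U_i(1)\ge1-\varepsilon-\varepsilon\ln(1/\varepsilon)\ge1-\frac{1+\ln6}6>\frac12,$$

and the same bound holds for sellers. Under independent Bernoulli$(v)$ types, total expected rent exceeds $Nv$. Expected surplus is at most the buyers' total expected value, which is $Nv$. Thus (2) fails. ∎
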